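# A fundamental system of integral solutions of the quantum Knizhnik–Zamolodchikov equation of type $C^\vee C_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Cherednik's quantum Knizhnik–Zamolodchikov equation of type $C_n$, and its five-parameter extension, by an explicit $n^2$-fold Jackson integral. The rank, the spectral parameter and the Hecke parameters are arbitrary. The solution continues to an entire function of the spectral parameter, and a determinant formula decides exactly when its $2^nn!$ Weyl translates form a fundamental system. Their derivatives give all solutions with values in any finite-dimensional module of the affine Hecke algebra.

## 1. Introduction

This paper concerns the quantum Knizhnik–Zamolodchikov (QKZ) equation [C] of type $C_n$. Mimachi [M1] solved it by a $q$-Jordan–Pochhammer integral when the spectral parameter is $u=-\lambda\epsilon_1$ and the two Hecke parameters are equal. His solutions take values in a $2n$-dimensional subspace of a space of dimension $2^nn!$. We remove all these restrictions (Theorem 3.2 and Corollary 5.1).

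Several other kinds of solutions are known. Van Meer [vM] and Stokman [S] constructed power series solutions for all root systems, with recursively determined coefficients. Stokman and Vlaar [SV] obtained Weyl invariant solutions from nonsymmetric Koornwinder polynomials and functions. Reshetikhin, Stokman and Vlaar [RSV] found bases of integral solutions for quantum affine $\mathfrak{sl}_2$ with diagonal $K$-matrices, and asked for extensions to other $R$- and $K$-matrices. Integral formulas for the symmetric Koornwinder polynomials appear in [M2, R1]. We know of no earlier integral formula for a fundamental system of the general equation of rank $2^nn!$.

The construction alternates two intertwining operators. One raises the rank, but only for a special value of the new spectral parameter. The other moves the boundary parameters continuously and so makes that value arbitrary. Both come from a kernel related to those of Mimachi–Noumi [MN] and Komori–Noumi–Shiraishi [KNS]. The first operator is a nonsymmetric counterpart of an operator in [R1]. The second is a nonsymmetric counterpart of Rains's interpolation kernel [R2], and we borrow from that paper the ideas of a braid relation and of continuation from a dense set of parameters. For the determinant we use the bispectral duality of [vM, S].

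We fix $0<q<1$ and write $(z)_\infty=\prod_{m\ge0}(1-q^mz)$, $(z)_m=(z)_\infty/(q^mz)_\infty$ and $\theta(z)=(z)_\infty(q/z)_\infty$. Several arguments, or a sign $\pm$, inside such a symbol denote a product.

## 2. QKZ equation of type $C^\vee C_n$

Fix $t,a,b,c,d\in\mathbb C^*$ and $\gamma=t^{-1/2}$. Put $t_0=-cd$, $t_n=-ab$, and $t_i=t$ for $0<i<n$. The affine Weyl group acts on $y\in(\mathbb C^*)^n$ by $s_0:y_1\mapsto q/y_1$, $s_i:y_i\leftrightarrow y_{i+1}$ and $s_n:y_n\mapsto1/y_n$. Let $W=\langle s_1,\dots,s_n\rangle$ and
$$C_0(y)=\frac{(1-cq^{1/2}/y_1)(1-dq^{1/2}/y_1)}{1-q/y_1^2},\quad C_i(y)=\frac{1-ty_i/y_{i+1}}{1-y_i/y_{i+1}},\quad C_n(y)=\frac{(1-ay_n)(1-by_n)}{1-y_n^2}.$$

For $j\in\mathbb Z$ put $r_j=(2j-2n-1)/4n$. Let $\mathcal P$ be the set of $\pi\in\mathbb R^n$ for which the $2n$ numbers $\pm\pi_k$ are $r_1,\dots,r_{2n}$ modulo $\mathbb Z$. It contains one point of each alcove cut out by the walls $\pi_k\pm\pi_l\in\mathbb Z$ ($k\ne l$) and $2\pi_k\in\mathbb Z$. Let $s_i$ act on each coordinate by exchanging $\pm r_i+m$ with $\pm r_{i+1}+m$ for $m\in\mathbb Z$. This action crosses one wall, is simply transitive, and commutes with translation by $\mathbb Z^n$.

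Put $\rho=-(r_1,\dots,r_n)$, and order $\mathcal P$ componentwise. We write $[r]$ for the integer nearest to $r$, and $|\pi|=\sum_k[\pi_k]$.

For $u\in\mathbb C^n$, let $V$ be the space of functions $f$ on $\mathcal P$ with $f(\pi+\mu)=q^{\langle\mu,u\rangle}f(\pi)$ for $\mu\in\mathbb Z^n$. It has the basis $h_w$ ($w\in W$) defined by $h_w(v\rho)=\delta_{vw}$. Set
$$(\ell_if)(\pi)=\tau_i(\pi)\bigl(f(s_i\pi)-f(\pi)\bigr),$$
where $\tau_i(\pi)=1$ if the first nonzero coordinate of $s_i\pi-\pi$ is positive, and $\tau_i(\pi)=t_i$ otherwise.

The operators $T_i=t_i+\ell_i$ make $V$ a principal series module of the affine Hecke algebra $H$. Indeed $h_w=T_wh_e$, and the commuting elements
$$\mathsf Y_k=T_{k-1}^{-1}\cdots T_1^{-1}T_0T_1\cdots T_nT_{n-1}\cdots T_k$$
act on $h_e$ by $q^{u_k}$. The matrices
$$\check R_i(y)=1+C_i(y)^{-1}(T_i-t_i)\tag{2.1}$$
extend to a cocycle $\check R_{gg'}(y)=\check R_g(g'y)\check R_{g'}(y)$ on the affine Weyl group [C, SV]. Let $\mathcal R_\mu$ be its value at the translation $y\mapsto q^{-\mu}y$.

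**Definition 2.1.** The QKZ equation is the system
$$\Psi(q^{-\mu}y)=\mathcal R_\mu\Psi(y)\qquad(\mu\in\mathbb Z^n)$$
for $V$-valued meromorphic functions of $\log y$. We denote by $\mathcal Q$ the field of scalar meromorphic functions invariant under these shifts.

If $\Psi$ is a solution, so is $\Psi_v(y)=\check R_v(v^{-1}y)\Psi(v^{-1}y)$ for each $v\in W$.

*Remark.* The equation of [M1] is the case $t>0$, $a=c=-b=-d>0$, which we call the *reduced case*. Its two Hecke parameters are $t$ and $a^2$. Comparing coefficients of $h_w$ shows that the relation $r_{s_i}\Psi=R_{a_i}\Psi$ of [M1] reads $\Psi(s_iy)=\check R_i(y)\Psi(y)$. The system there contains one more compatible equation, for the shift by $\frac12(1,\dots,1)$. We shall solve that one as well.

We need one known duality. Fix $a^*=(abcd)^{1/2}$ and put $(b^*,c^*,d^*)=(ab,ac,ad)/a^*$, together with
$$\eta_k=y_k^{-1},\qquad \zeta_k=a^*t^{n-k}q^{-u_k},\qquad \xi_k=a^*t^{n-k}\zeta_k.$$
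Regard (2.1) as a matrix $\check R_i(\eta,\zeta)$ in the basis $h_w$. Let $\check R^*_i(\eta,\zeta)$ be obtained from it by exchanging $(\eta;a,b,c,d)$ with $(\zeta;a^*,b^*,c^*,d^*)$ and conjugating by $h_w\mapsto h_{w^{-1}}$. Let $s_j$ act on $\zeta$ as it does on $\eta$. Then
$$\check R_i(\eta,s_j\zeta)\,\check R_j^*(\eta,\zeta)=\check R_j^*(s_i\eta,\zeta)\,\check R_i(\eta,\zeta)\qquad(0\le i,j\le n).\tag{2.2}$$
This is the compatibility of the bispectral QKZ equations [vM, S]. Being a rational identity, it holds for all complex parameters. Hence the dual matrix $\mathcal R_\mu^*$ carries solutions for $\zeta$ to solutions for $q^\mu\zeta$, and it commutes with $\Psi\mapsto\Psi_v$.

## 3. Integrals and main result

A *configuration* is a pair $Y=(\eta,\pi)\in(\mathbb C^*)^n\times\mathcal P$. For each *site* $j\in\mathbb Z$ there are a unique *particle* $k$ and a unique sign $\varepsilon$ with $\varepsilon\pi_k-r_j\in\mathbb Z$. Put
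$$y_j=\eta_k^{\varepsilon}q^{\varepsilon\pi_k-r_j},\qquad e_j(Y)=(1+\varepsilon)/2.$$
Then $y_{2n+1-j}=1/y_j$ and $y_{j-2n}=qy_j$. The map $\pi\mapsto y=(y_1,\dots,y_n)$ commutes with the $s_i$ and sends $\rho$ to $\eta^{-1}$.

We regard $Y_k=(\eta_k,\pi_k)$ as an element of the group $\mathbb C^*\times\mathbb R$, written multiplicatively, with scalars acting on the first entry. For $Z=(z,r)$ put $Z^+=(q^{1/2}z,r-\frac12)$ and
$$\langle Z\rangle=(zq^{\lceil r\rceil})_\infty,\qquad E(Z)=\frac{(zq^{\lfloor r\rfloor+1})_\infty}{\langle Z/t\rangle},\qquad g_a(Z)=a^{\lceil r\rceil}\frac{\langle aZ\rangle}{\langle Z/a\rangle}.$$
Define also
$$G(Y)=G_{a,c}(Y)=q^{-|\pi|/2}\prod_kg_a(Y_k)g_c(Y_k^+),\qquad m(Y,Y')=\prod_{j=1}^n(-y_j)^{e_j(Y)-e_j(Y')},$$
$$\Lambda_z(Y)=\prod_k\frac{\langle zY_k^2\rangle}{\langle zY_k/a\rangle\langle zY_k^+/c\rangle}\prod_{k<l}\frac{\langle zY_kY_l\rangle}{\langle zY_kY_l/t\rangle}.$$

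Let $Y=(\eta,\pi)$ and $Y'=(\eta,\pi')$. A bar denotes omission of particle $1$. In particular, $\bar\pi$ is the point of rank $n-1$ in the alcove of $(\pi_2,\dots,\pi_n)$. Our two basic kernels are
$$K(\pi,\pi')=\frac{G(Y)\,m(Y,Y')\,\Lambda_1(Y')}{G(Y')\,\Lambda_{1/t}(Y')}\prod_{k,l}\frac{E(Y'_lY_k^{\pm1})}{E(Y'_lY_k'^{\pm1})}\tag{3.1}$$
and, for $[\pi_1']=0$,
$$B(\pi,\pi')=\frac{(-b)^{\lfloor\pi'_1\rfloor}}{a}\,\frac{G(Y)\,m(Y,Y')\,\Lambda_1(\bar Y')}{G(\bar Y')\,\Lambda_{1/t}(\bar Y')}\prod_{l\ge2}\left(t^{\lfloor\pi'_1+\pi'_l\rfloor}\frac{\theta(\eta_l/t\eta_1)}{\theta(\eta_l/\eta_1)}\frac{\prod_{k\ge1}E(Y'_lY_k^{\pm1})}{\prod_{k\ge2}E(Y'_lY_k'^{\pm1})}\right).\tag{3.2}$$
With $r=\pi_l'-\pi_l$, the factor $E(Y_l'/Y_l)/E(1,0)$ means $(1/t)_{\lceil r\rceil}/(q)_{\lfloor r\rfloor}$ if $r\ge0$, and $0$ if $r<0$. Thus $K$ is supported on $\pi\le\pi'$.

Write $K[\sigma]$ for $K$ with $(\eta,a,c)$ replaced by $(\sigma\eta,a/\sigma,c/\sigma)$. For $\pi\ge\rho$ define the finite sum
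$$J_\kappa(\pi)=\frac{\Lambda_1(\eta,\rho)}{\Lambda_{t^n\kappa^2}(\eta,\rho)}\sum\ \prod_{k=1}^nU_k(\pi^{(k)},\pi^{(k-1)})\,K[\kappa\gamma^{-k}](\pi^{(k)},\pi^{(k-1)}).\tag{3.3}$$
It runs over the chains $\rho=\pi^{(n)}\le\dots\le\pi^{(0)}=\pi$ with $\pi^{(k)}_k<\frac12$ for $1\le k\le n$. The weights are
$$U_k(\pi',\pi'')=t^{-|\pi'|}(t^k\kappa^2)^{|\pi'|-|\pi''|}\,\frac{p_k(1;\rho,\pi')\,p_k(t^{k-1}\kappa^2;\pi',\pi'')}{p_k(1/t;\rho,\pi'')},$$
$$p_k(z;\pi,\pi')=\prod_l\prod_{j=[\pi_l]}^{[\pi'_l]-1}(1-zq^j\eta_l/\eta_k)(1-ztq^{j+1}\eta_k\eta_l).$$
The denominator $(1/t)_{[\pi''_k]}$ of $U_k$ cancels against the factor $(1/t)_{\lceil\pi_k''-\pi'_k\rceil}$ of $K$. Hence (3.3) makes sense for every $t$.

We now define a $V$-valued function $\Phi(\eta)$ by induction on $n$, starting from $\Phi=1$ for $n=0$. Along with $\Phi$ we use the function $F$ on $\mathcal P$ given by
$$F(w\rho+\mu)=\xi^\mu\,\check R_w(q^{-\mu}\eta^{-1})\,\Phi(q^\mu\eta)\qquad(w\in W,\ \mu\in\mathbb Z^n).\tag{3.4}$$
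Let $\kappa^2=q^{1/2-u_1}t^{n-1}ac$. The induction step has three ingredients.

* $B'$ is (3.2) with $(\eta;a,b,c,d)$ replaced by $(\kappa\eta;\kappa b,a/\kappa,\kappa d,c/\kappa)$.
* $\bar F$ is (3.4) in rank $n-1$, for $(u_2,\dots,u_n)$ and the data $(\gamma\kappa\bar\eta;\gamma a/\kappa,\kappa b/\gamma,\gamma c/\kappa,\kappa d/\gamma)$. Its values lie in the corresponding space $\bar V$.
* $\jmath_r:\bar V\to V$ is defined by $(\jmath_rf)(\pi)=f(\bar\pi)$ if $\pi_1=r$, and $(\jmath_rf)(\pi)=0$ if $\pi_1\notin r+\mathbb Z$.

Then
$$\Phi(\eta)=\sum_{\pi\ge\rho}\ \sum_{[\pi_1']=0}J_\kappa(\pi)\,B'(\pi,\pi')\,\jmath_{\pi'_1}\bar F(\bar\pi').\tag{3.5}$$
This step has $2n-1$ infinite summations, so $\Phi$ is an $n^2$-fold Jackson integral. The quantities $a^*$, $\zeta_k$ and $\xi_k$ do not change during the induction. The successive values of $\kappa^2$ are
$$\lambda_1=q^{1/2}c^*\zeta_1,\qquad\lambda_k=\xi_k/\xi_{k-1}\quad(2\le k\le n).$$

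Below, $\lim$ means that $\eta$ is replaced by $(q^{nN}\eta_1,\dots,q^{2N}\eta_{n-1},q^N\eta_n)$ and $N\to\infty$. The following is proved in Section 4.

**Proposition 3.1.** *There is an $\epsilon>0$, depending only on $n,q,t,a,b,c,d$, such that the following hold when all $|\lambda_k|<\epsilon$.*

*(a) The sum (3.5) converges to a meromorphic function of $(\eta,\lambda)$. For generic $\eta$ it is holomorphic at $\lambda=0$.*

*(b) $F(s_i\pi)=\check R_i(y)F(\pi)$ for $0\le i\le n$. In particular, $\xi^\mu\Phi(q^\mu\eta)=\mathcal R_\mu\Phi(\eta)$.*

*(c) For generic $\eta$ we have $\lim\Phi=\Gamma(\zeta)h_e$, where*
$$\Gamma(\zeta)=\prod_k\frac{(q\zeta_k^2)_\infty}{(q^{1/2}\zeta_k/c^*)_\infty}\prod_{j<k}\frac{(q\zeta_j\zeta_k,\ \zeta_k/t\zeta_j)_\infty}{(qt\zeta_j\zeta_k,\ \zeta_k/\zeta_j)_\infty}.$$

For the main result, put
$$\Omega(\zeta)=\prod_k(q^{1/2}\zeta_k/c^*)_\infty\prod_{j<k}(t\zeta_k/\zeta_j,\ qt\zeta_j\zeta_k)_\infty,$$
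$$\Pi_+(\zeta)=\prod_k(qa^*\zeta_k,\ qb^*\zeta_k,\ q^{1/2}c^*\zeta_k,\ q^{1/2}d^*\zeta_k)_\infty\prod_{j<k}(t\zeta_k/\zeta_j,\ qt\zeta_j\zeta_k)_\infty.$$
Let $\Pi_-(\zeta)$ be the last product with $t,a^*,b^*,c^*,d^*$ inverted. Put $\varsigma_k=u_k-\log_q(t_0t_nt^{2n-2k})$, taking real logarithms in the reduced case.

**Theorem 3.2.** *Let $t,a,b,c,d\in\mathbb C^*$ be arbitrary.*

*(1) The function*
$$\Psi(y;u)=\Omega(\zeta)\,y^\varsigma\,\Phi(y^{-1})$$
*continues to a function meromorphic in $\log y$ and entire in $u$. It solves the QKZ equation for every $u\in\mathbb C^n$. In the reduced case it also solves the equation for the shift by $\frac12(1,\dots,1)$.*

*(2) There is a meromorphic function $D_0(y)\not\equiv0$, independent of $u$, such that*
$$\det\bigl(\Psi_v(y;u)\bigr)_{v\in W}=D_0(y)\,\bigl(\Pi_+(\zeta)\,\Pi_-(\zeta)\bigr)^{2^{n-1}n!}.$$
*Thus the $\Psi_v$ form a basis of all solutions over $\mathcal Q$ if and only if $\Pi_+(\zeta)\Pi_-(\zeta)\ne0$.*

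*Proof.* For small $\lambda$, Proposition 3.1(b) says that $\Psi$ is a solution.

*Independence and uniqueness.* Let $\mathbb F$ be the fraction field of the ring of power series in $\lambda$ with coefficients meromorphic in $\eta$. Let $\Phi_v$ be the Weyl translates of $\Phi$. They are nonzero by (c), and
$$\xi^{v^{-1}\mu}\Phi_v(q^\mu\eta)=\mathcal R_\mu\Phi_v(\eta).$$
Suppose that $\sum f_v\Phi_v=0$ is a shortest relation over $\mathbb F$, normalized by $f_{v_0}=1$. Then $f_v(q^\mu\eta)=\xi^{v^{-1}\mu-v_0^{-1}\mu}f_v(\eta)$. If $v\ne v_0$, the multiplier is a nonconstant monomial in $\lambda$ for some $\mu$. A shift of $\eta$ does not change the order of $f_v$ in any $\lambda_k$, so $f_v=0$. This is a contradiction, and the $\Phi_v$ form a basis over $\mathbb F$.

Now let $\Phi'$ satisfy the same equation as $\Phi$, and expand it in this basis. The same argument shows that $\Phi'$ is a periodic multiple of $\Phi$. If $\Phi'$ converges and $\lim\Phi'=\Gamma'h_e$, it follows that
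$$\Phi'=(\Gamma'/\Gamma)\,\Phi.\tag{3.6}$$

*The half shift.* Let $\omega=\frac12(1,\dots,1)$. In the notation of [M1], the extra equation is $L_\omega\Psi=P^u_\omega R_{\tau(\omega)}\Psi$. Here $L_\omega$ multiplies $y$ by $q^\omega$, $P^u_\omega h_w=q^{\langle\omega,wu\rangle}h_w$, and $R_{\tau(\omega)}$ is a product of the matrices $R_{\epsilon_j+\epsilon_k}$ with $j\le k$.

By compatibility, $(P^u_\omega R_{\tau(\omega)})^{-1}L_\omega(y^\varsigma\Phi)=y^\varsigma\Phi'$ is again a solution, and $\Phi'$ has entries in $\mathbb F$. For $\alpha>0$ the matrix $R_\alpha$ has an invertible limit, which sends $h_e$ to $t_\alpha^{-1}h_e$. Also
$$q^{\langle\omega,\varsigma\rangle}=q^{\langle\omega,u\rangle}t_n^{-n}t^{-n(n-1)/2}.$$
Hence $\lim\Phi'=\Gamma h_e$, and $\Phi'=\Phi$ by (3.6).

*The dual equation.* Let $\mu_1\ge\dots\ge\mu_n\ge0$. The matrix $\mathcal R_\mu^{-1}$ is a product of factors (2.1) along a shortest gallery from $\rho+\mu$ to $\rho$. Each factor sends the delta function of an alcove to a combination of itself and the delta function of one neighbor. So a term of $\mathcal R_\mu^{-1}h_w$ ends at an alcove $w'\rho+\nu$ and depends on $\zeta$ through $\zeta^\nu$.

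By the standard description of the Bruhat order [Mac, Chapter 2], $\nu$ lies in the convex hull of $W\mu$. Therefore $\xi^\mu\mathcal R_\mu^{-1}$ is polynomial in $\zeta_1/\zeta_2,\dots,\zeta_{n-1}/\zeta_n,\zeta_n$, and its constant term comes from $\nu=-\mu$. Among the alcoves $w'\rho-\mu$, the one nearest to $\rho$ is $\rho-\mu$. For $w=e$, only the term that moves at every step reaches one of them, and it carries the product of all the factors $C_i^{-1}$.

After the dual exchange, this shows that $\prod_k(at^{n-k}\eta_k)^{\mu_k}(\mathcal R^*_\mu)^{-1}$ has a limit. The limit multiplies $h_e$ by $S(\zeta)/S(q^\mu\zeta)$, where
$$S(\zeta)=\prod_k\frac{(q\zeta_k^2)_\infty}{(q\zeta_k/a^*,\ q\zeta_k/b^*,\ q^{1/2}\zeta_k/c^*,\ q^{1/2}\zeta_k/d^*)_\infty}\prod_{j<k}\frac{(q\zeta_j\zeta_k^{\pm1})_\infty}{(q\zeta_j\zeta_k^{\pm1}/t)_\infty}.$$
By (2.2), we may apply (3.6) to $\eta^\mu(\mathcal R^*_\mu)^{-1}\Phi(\eta,q^\mu\zeta)$. Since
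$$\Omega\Gamma/S=\Pi_-\prod_{j<k}\frac{\theta(t\zeta_k/\zeta_j)}{\theta(\zeta_k/\zeta_j)},$$
the result is
$$(\Omega\Phi)(\eta,\zeta)=\prod_k(at^{k-1}\eta_k)^{\mu_k}\,\frac{\Pi_-(\zeta)}{\Pi_-(q^\mu\zeta)}\,(\mathcal R_\mu^*)^{-1}\,(\Omega\Phi)(\eta,q^\mu\zeta).\tag{3.7}$$
The dominant $\mu$ generate $\mathbb Z^n$. Hence (3.7) holds for each $\mu\in\mathbb Z^n$ when $\lambda$ is small enough.

*Continuation and determinant.* Take $\mu=N(1,2,\dots,n)$. The factors of $(\mathcal R_\mu^*)^{-1}$ correspond to the walls between $\rho+\mu$ and $\rho$. The coefficient $C_i$ at such a wall has one of the forms
$$t\,\frac{1-z/t}{1-z},\qquad -a^*b^*\frac{(1-z/a^*)(1-z/b^*)}{1-z^2},\qquad -c^*d^*\frac{(1-z/c^*)(1-z/d^*)}{1-z^2}.$$
In the first form, $z=q^h\zeta_k/\zeta_j$ with $0\le h<\mu_k-\mu_j$, or $z=q^h\zeta_j\zeta_k$ with $1\le h\le\mu_j+\mu_k$, where $j<k$. In the other two, $z=q^h\zeta_k$ and $z=q^{h-1/2}\zeta_k$ respectively, with $1\le h\le\mu_k$.

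The linear factors in these numerators multiply to $\Pi_-(\zeta)/\Pi_-(q^\mu\zeta)$. So the matrix in (3.7) is a Laurent polynomial in $(\eta,\zeta)$. For large $N$, the point $q^\mu\zeta$ lies in the domain of Proposition 3.1. Thus (3.7) continues $\Psi$ holomorphically to all $u$, and expresses it everywhere by a convergent integral. This proves (1).

The operator $\ell_i$ has the eigenvalues $0$ and $-1-t_i$, each $|W|/2$ times, and $C_i(y)+C_i(s_iy)=1+t_i$. Hence $\det\check R_i=(-C_i(s_iy)/C_i(y))^{|W|/2}$. Taking the product over the walls above gives
$$\det(\mathcal R^*_\mu)^{-1}=\Bigl(\prod_k(at^{k-1})^{-2\mu_k}\,\frac{\Pi_+(\zeta)\,\Pi_-(q^\mu\zeta)}{\Pi_+(q^\mu\zeta)\,\Pi_-(\zeta)}\Bigr)^{|W|/2}.$$
By (2.2), formula (3.7) holds for $\Phi_v$ with $v^{-1}\eta$ in the monomial. These powers of $\eta$ cancel in the product over $v$, and so do the factors $(v^{-1}y)^\varsigma$. Therefore $\det(\Psi_v)/(\Pi_+\Pi_-)^{|W|/2}$ is invariant under $\zeta\mapsto q^\mu\zeta$. Letting $N\to\infty$, we find that it equals its value $D_0(y)$ at $\lambda=0$. It is nonzero by the independence proved above. $\square$

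## 4. Proof of Proposition 3.1

Each set of data $(\eta;a,b,c,d)$ defines operators
$$(L_if)(\pi)=C_i(y)\bigl(f(s_i\pi)-f(\pi)\bigr)$$
on functions on $\mathcal P$. They are symmetric in $a,b$ and in $c,d$. Assertion (b) says that $L_iF=\ell_iF$, where $\ell_i$ acts on the values.

Let $L_i'$, $C_i'$ and $x_j$ refer to a second set of data. We say that a matrix $A$ *intertwines* the second set with the first if $L_iA=AL_i'$ for all $i$. Explicitly,
$$C_i(y)\bigl(A(s_i\pi,\pi')-A(\pi,\pi')\bigr)=C'_i(s_ix)A(\pi,s_i\pi')-C_i'(x)A(\pi,\pi').\tag{4.1}$$
Identities between matrix entries are proved for generic parameters and extended by continuation.

Let $Y=(\eta,\pi)$ and $X=(\eta',\pi')$ be independent configurations, with $\pi_l'=r_{j_l}$. Put
$$\phi_j=\frac{\gamma^{-j}}{1-\gamma x_j/y_j}\prod_{h>j}\frac{1-x_j/\gamma y_h}{1-\gamma x_j/y_h},\qquad \mathcal K(Y,X)=\frac{G_{a,c}(Y)\,m(Y,X)\prod_l\phi_{j_l}}{G_{a/\gamma,c/\gamma}(X)\prod_{k<l}g_t(X_kX_l^{\pm1})}.$$
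Note that $\phi_{j_l}=\gamma^{-j_l}\prod_kE(\gamma^{-1}X_lY_k^{\pm1})$.

**Lemma 4.1.** *$\mathcal K$ intertwines $(\eta';a/\gamma,\gamma b,c/\gamma,\gamma d)$ with $(\eta;a,b,c,d)$.*

*Proof.* Put
$$P_i=(x_{i+1}-y_i/\gamma)(y_{i+1}-x_i/\gamma)\quad(0<i<n),\qquad P_n=(1-az)(1-\gamma bz')(1-\gamma/zz'),$$
where $(z,z')=(y_n,x_n)$. Define $P_0$ like $P_n$, with $c,d$ in place of $a,b$ and with $(z,z')=(q^{1/2}/y_1,q^{1/2}/x_1)$. Direct expansion gives $L_iP_i=L_i'P_i$. The common value is $-(y_{i+1}-ty_i)(x_{i+1}-tx_i)$ for $0<i<n$, and
$$\gamma(1-az)(1-bz)(1-az'/\gamma)(1-\gamma bz')/zz'$$
for $i=n$, and similarly for $i=0$.

Relation (4.1) says that $L_i$ and $L_i'$ agree on $C_i'(x)\mathcal K$. So it suffices to show that $C_i'(x)\mathcal K/P_i$ is invariant under $s_i$ acting on either configuration. We use two facts.

(A) When $r$ increases through an integer $h$, the function $g_a(z,r)$ is multiplied by $-\hat z(1-a/\hat z)/(1-a\hat z)$, where $\hat z=q^hz$.

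(B) If $s_i$ fixes $r_j$, then $\phi_j$ is invariant. If $s_i$ exchanges $r_j$ and $r_{j+1}$, then for a particle of value $x$ in these two positions we have
$$\phi_j=I\,(1-x/\gamma y_{j+1}),\qquad\phi_{j+1}=I\,(1/\gamma-x/y_j),$$
with one invariant factor $I$. By translation we may take $j=i$ or $j=2n-i$.

Let $0<i<n$. By (A), $C_i'(x)/\prod g_t(X_kX_l^{\pm1})$ is invariant. So are both factors $G$ and the product $\prod_j(-y_j)^{e_j(Y)}$. Consider one of the two moving particles of $X$, together with its factor in $m$. By (B), it contributes $I'(y_{i+1}-x_i/\gamma)$ at site $i$ and $I'(y_i/\gamma-x_{i+1})$ at site $i+1$. Here $I'=-I/y_iy_{i+1}$ if $j=i$, and $I'=-Ix$ if $j=2n-i$. The two particles together give $P_i$.

Let $i=n$, and let $\hat z'$ be the value of $z'$ in the lower position of the moving particle. By (B), this particle and its factor in $m$ contribute an invariant multiple of $1-\gamma/zz'$, with an extra factor $1/\hat z'$ in the upper position. By (A), the upward move multiplies $C_n'(x)/G_{a/\gamma,c/\gamma}(X)$ by $\hat z'(1-\gamma b/\hat z')/(1-\gamma b\hat z')$. Again by (A), $G(Y)\prod_j(-y_j)^{e_j(Y)}$ is an invariant multiple of $1-az$. These factors combine to give $P_n$.

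For $i=0$ the same calculation has two additional factors. One is $q^{-1/2}$ in the upper position, and it cancels against the power of $q$ in $G(X)$. The other is $z$, and $zG(Y)\prod_j(-y_j)^{e_j(Y)}$ is an invariant multiple of $1-cz$. $\square$

**Lemma 4.2.** *(a) $K$ intertwines $(\gamma\eta;a/\gamma,\gamma b,c/\gamma,\gamma d)$ with $(\eta;a,b,c,d)$.*

*(b) Assume that $q^{u_1}=q^{1/2}t^{n-1}bd$. Let $\bar F$ satisfy $\bar L_i\bar F=\bar\ell_i\bar F$ in rank $n-1$ for the data $(\gamma\bar\eta;a/\gamma,\gamma b,c/\gamma,\gamma d)$. If the sums*
$$F^\sharp(\pi)=\sum_{[\pi'_1]=0}B(\pi,\pi')\,\jmath_{\pi_1'}\bar F(\bar\pi')$$
*converge absolutely, then $L_iF^\sharp=\ell_iF^\sharp$ for all $i$.*

*Proof.* (a) Put $\eta'=\gamma\eta$. Formula (3.1) equals
$$\frac{\mathcal K(Y,X)}{\mathcal K(Y',X)}\cdot\frac{\Lambda_1(Y')}{\Lambda_{1/t}(Y')}.$$
So it suffices to show that $\mathcal K(Y',X)$ is a multiple of $\Lambda_1(Y')/\Lambda_{1/t}(Y')$ by a factor independent of $\pi'$.

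Crossing one wall at a time shows that
$$\sum_lj_l=2\sum_{k<l}\lceil\pi_k'+\pi'_l\rceil+\sum_k\bigl(\lceil\pi'_k\rceil+[\pi_k']\bigr)+\text{const}.\tag{4.2}$$
Hence the powers of $\gamma$ coming from $\phi$, $G$ and $g_t(X_kX_l)$ cancel. For $Z=Y_k'/Y_l'$ with $k<l$, we have
$$E(Z)E(Z^{-1})/g_t(Z)=\theta(\eta_k/\eta_l)/\theta(t\eta_k/\eta_l).$$
The remaining factors are $E(1,0)^n\Lambda_1(Y')/\Lambda_{1/t}(Y')$.

(b) In Lemma 4.1 put $\eta'=(0,\gamma\bar\eta)$, where $\mathcal K$ is regular. Write $r=\pi_1'$. The coefficient $C_i'$ becomes $1$ if $s_ir>r$, and $t_i$ if $s_ir<r$. If $s_ir=r$, it is the coefficient of the reflection $\bar s_{i'}$ induced on $\bar\pi'$.

By definition of $\ell_i$, we have $\ell_i\jmath_r=\jmath_r\bar\ell_{i'}$ if $s_ir=r$, and
$$\ell_i\jmath_r=t_i\jmath_{s_ir}-\jmath_r=-\ell_i\jmath_{s_ir}\qquad\text{if }s_ir>r.$$
The function
$$\chi(\pi')=t_n^{\lceil r\rceil}t_0^{[r]}\prod_{l\ge2}t^{\lceil r+\pi_l'\rceil+\lceil r-\pi_l'\rceil}$$
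is multiplied by $t_i$ when $s_i$ raises $r$, and is unchanged when $s_i$ fixes $r$. Therefore $\tilde F(\pi')=\chi(\pi')\jmath_r\bar F(\bar\pi')$ satisfies $L_i'\tilde F=\ell_i\tilde F$.

By (4.2), the part of $\mathcal K\chi$ that involves $r$, apart from $m$, is
$$(-b)^{\lceil r\rceil}(-q^{1/2}d)^{[r]}\prod_{l\ge2}t^{\lceil r+\pi_l'\rceil}.$$
The other particles are treated as in (a). Thus $\mathcal K\chi$ is a constant multiple of $B$ when $[r]=0$.

Since $\jmath_{r+1}=q^{-u_1}\jmath_r$, the hypothesis on $u_1$ makes $\mathcal K(Y,X)\tilde F(\pi')$ invariant under $r\mapsto r+1$. So $F^\sharp$ is a sum over $\mathcal P/\mathbb Z\epsilon_1$, a set on which the $s_i$ act. Multiplying (4.1) by $\tilde F(\pi')$ and summing over this set gives the claim. $\square$

Next we construct complex powers of $K$. This rests on a uniqueness statement.

**Lemma 4.3.** *Let $A$ be independent of $b$, supported on $\pi\le\pi'$, and zero on the diagonal. Suppose that for all $b$ it intertwines $(\kappa\eta;a/\kappa,\kappa b,c',d')$ with $(\eta;a,b,c,d)$, where $\eta$ is generic. Then $A=0$.*

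*Proof.* Choose a linear form $\vartheta$ on $\mathbb R^n$ with positive, rationally independent coefficients. If $A\neq0$, take a nonzero entry $A(\pi,\pi')$ with $\vartheta(\pi'-\pi)$ minimal. Put $\delta_i=\vartheta(s_i\pi-\pi)$ and $\delta_i'=\vartheta(s_i\pi'-\pi')$.

If $\delta_i>0$, then $A(s_i\pi,\pi')=0$, and (4.1) at $(s_i\pi,\pi')$ gives
$$C_i(s_iy)A(\pi,\pi')=C'_i(s_ix)A(s_i\pi,s_i\pi').$$
If $\delta'_i<0$, then $A(\pi,s_i\pi')=0$, and (4.1) at $(\pi,s_i\pi')$ gives
$$C_i(y)A(s_i\pi,s_i\pi')=C_i'(x)A(\pi,\pi').\tag{4.3}$$
In both cases $A(s_i\pi,s_i\pi')\ne0$. If $\delta_i'<\delta_i$, one of these cases applies and contradicts minimality. So $\delta_i'\ge\delta_i$ for all $i$.

Each particle is raised by one $s_i$ and lowered by another, so $\sum_i\delta_i=\sum_i\delta_i'=0$. Hence $\delta_i=\delta_i'$ for all $i$. This forces $\nu=\pi'-\pi\in\mathbb Z^n$, and it shows that each $(s_i\pi,s_i\pi')$ is again a minimal nonzero entry.

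Choose $k$ with $\nu_k\ne0$. By transitivity we may assume that $\pi_k=r_{n+1}$. Then (4.3) holds for $i=n$, with $x_n=q^{-\nu_k}y_n/\kappa$. It says that $(1-by_n)/(1-bq^{-\nu_k}y_n)$ is independent of $b$, which is false. $\square$

Call a matrix *covariant* if translating both indices by $\mu\in\mathbb Z^n$ has the same effect as replacing $\eta$ by $q^\mu\eta$. Formula (3.1) shows that $K$ is covariant.

**Lemma 4.4.** *For every $\kappa\ne0$ there is a covariant matrix $K_\kappa$ that intertwines $(\kappa\eta;a/\kappa,\kappa b,c/\kappa,\kappa d)$ with $(\eta;a,b,c,d)$ and satisfies $K_\kappa(\rho,\pi)=J_\kappa(\pi)$. Here $J_\kappa(\pi)=0$ unless $\pi\ge\rho$.*

*Proof.* For $\kappa=\gamma^N$ put $K_\kappa=K[1]K[\gamma]\cdots K[\gamma^{N-1}]$. Its entries are finite sums, it has the required intertwining property, and its diagonal is $\Lambda_1/\Lambda_{\kappa^2}$. Write $K_\kappa^c$ to show its dependence on $c$. This dependence is only through the factor $\prod_kg_c(Y_k^+)/g_{c/\kappa}(\kappa Y_k'^+)$.

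Let $\sigma=\gamma^{N-1}$, and let $f$ be a new parameter. Let $K'$ be (3.1) with $(\eta,a,c)$ replaced by $(\sigma\eta,a/\sigma,\sigma f/t)$. Because $C_0$ is symmetric in $c,d$, both $K^f_\sigma K'$ and $K^{f/t}_\kappa$ intertwine
$$(\kappa\eta;\,a/\kappa,\,\kappa b,\,\kappa f,\,\gamma f/\sigma)\quad\text{with}\quad(\eta;\,a,\,b,\,f,\,f/t).$$
After the factors $g$ are written out, the equality of these two matrices becomes
$$K_\kappa(\pi,\pi'')=\sum_{\pi'}K_\sigma(\pi,\pi')\,K[\sigma](\pi',\pi'')\;t^{|\pi|-|\pi'|}\sigma^{2|\pi'|-2|\pi''|}\,\frac{P(Y)\,P(\kappa^2Y')\,P(Y''/t)}{P(Y')\,P(\kappa^2Y'')\,P(Y/t)},\tag{4.4}$$
where $Y''=(\eta,\pi'')$ and $P(Y)=\prod_l\langle fY_l^+\rangle\langle tY_l^+/f\rangle$. The inserted weight is $1$ on the diagonal, so the two matrices have the same diagonal. Lemma 4.3 shows that they are equal, which proves (4.4).

Put $\pi=\rho$ and $f=q^{-1/2}/\eta_k$. Then the finite product $P(Y)/P(Y')$ vanishes unless $\pi_k'<\frac12$. For $N\ge n$, apply this with $k=1$ to $K_\kappa$, then with $k=2$ to $K_{\kappa/\gamma}$, and so on. The weight at the $k$-th step is $U_k$.

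The last intermediate point is $\ge\rho$ and has all its coordinates in $(0,\frac12)$. It is thus a permutation of $\rho$, and so equals $\rho$. The remaining factor is the diagonal entry $\Lambda_1/\Lambda_{t^n\kappa^2}$. Hence $K_\kappa(\rho,\cdot)=J_\kappa$ for $\kappa=\gamma^N$ with $N\ge n$.

For general $\kappa$, define the row $\rho$ by $J_\kappa$. Define every other row from it by (4.1), along a chosen gallery. Each entry is meromorphic in $\kappa\in\mathbb C$, including at $\kappa=0$. Covariance and (4.1) are identities among finitely many entries, and they hold for all $\kappa=\gamma^N$ with $N\ge n$. For $|\gamma|<1$ these values accumulate at $0$. So the identities hold for all $\kappa$, and then for all $\gamma$ by continuation. $\square$

It remains to estimate the sums. Expand the recursion (3.5) completely, keeping the labels $j,\dots,n$ for the particles at the $j$-th step. That step has the nonnegative indices $[\pi_l]$ for $l\ge j$ and $[\pi'_l]-[\pi_l]$ for $l>j$. Let $\nu\in\mathbb Z_{\geq0}^{n^2}$ collect all these indices, and let $|\nu|$ be their sum. The number of terms with a given $\nu$ grows at most polynomially in $|\nu|$.

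**Lemma 4.5.** *Put $\xi_0=1$, and let all $|\lambda_k|\le1$. Each term is the product over the steps $j$ of the monomials*
$$\prod_{l\ge j}(\xi_{j-1}\xi_l)^{[\pi_l]}\prod_{l>j}(\xi_l/\xi_j)^{[\pi_l']-[\pi_l]},\tag{4.5}$$
*times a meromorphic function of $(\eta,\lambda)$ of modulus at most $A_0A_1^{|\nu|}$.*

*These functions have a common holomorphic denominator that does not vanish identically at $\lambda=0$. The constant $A_1$ depends only on $n,q,t,a,b,c,d$. The constant $A_0$ is locally bounded off the zeros of the denominator, and for generic $\eta$ it stays bounded in the process $\lim$.*

*Proof.* Let $o(\pi)$ be the number of $k$ with $\pi_k>[\pi_k]$. This is the number of negative sites among $1,\dots,n$. Let $h$ be the number of these sites at which $\pi$ and $\pi'$ have different signs. Both numbers $h\pm(o(\pi)-o(\pi'))$ are even and nonnegative.

In $K[\sigma]$ the infinite products depend only on $\sigma^2$ and are regular at $\sigma=0$. The other factors contribute $\sigma$ to the power
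$$2|\pi'|-2|\pi|+h+o(\pi')-o(\pi).$$
Likewise, if $(\eta,a,b,c)$ is replaced by $(\sigma\eta,\sigma a,b/\sigma,\sigma c)$ in $B$, the power of $\sigma$ is
$$2|\pi|-2|\pi'|+h+o(\pi)-o(\pi').$$
In (3.3), the negative power of $\kappa^2$ in $U_k$ is cancelled by $K[\kappa\gamma^{-k}]$. Finally, $\xi_j$ is a constant multiple of $\lambda_1\cdots\lambda_j$. So the $j$-th step contributes $\xi_{j-1}^{|\pi|}$ from $J_\kappa$, $\xi_j^{|\pi|-|\pi'|}$ from $B'$, and $\prod_{l>j}\xi_l^{[\pi'_l]}$ from (3.4). Their product is (4.5).

Now let $k\ne l$, and put $z=\eta_l/\eta_k$, $r=\pi_l'-\pi_k$ and $r'=\pi'_l-\pi_k'$. The factors involving $z$ in (3.1) and (3.2) are
$$\frac{E(z,r)}{E(z,r')}=\frac{\prod_{r'<s<r}(1-q^sz/t)}{\prod_{r'<s\le r}(1-q^sz)},\qquad\frac{\theta(z/t)}{\theta(z)}E(z,r)=\frac{(qt/z)_\infty}{(q/z)_\infty}\,\frac{E(z,r)}{E(z,-\frac12)},\tag{4.6}$$
where $s$ runs over integers. After (4.5) is removed, a term is therefore a product of boundedly many factors of the following three kinds. This includes the weights $U_k$ and the entries of the matrices $\check R_w$.

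1. Powers of constants with exponents $O(1+|\nu|)$, and monomials of bounded degree in the $\lambda_j$ and the $q^s\eta_k$ with $s\ge0$.
2. Products $\prod_s(1-q^sz)$ over an interval of nonnegative integers, or their inverses. Here $z$ belongs to a fixed finite set of monomials that are polynomial in $\lambda$ and stay bounded in the process $\lim$. In a denominator, either $z=q$ or $z$ involves $\eta$.
3. Products, over $O(1+|\nu|)$ consecutive integers $s$, of ratios $(1-\beta q^s\eta_l/\eta_k)/(1-\beta'q^s\eta_l/\eta_k)$. Here $\beta$ is bounded, possibly zero, and $\beta'\in\{1,t,1/t\}$.

Factors of the second kind are bounded uniformly in $\nu$. In a factor of the third kind, all but boundedly many of the ratios are at most a fixed constant. The remaining ratios are controlled by the distance from $\beta'\eta_l/\eta_k$ to $1$ in $\mathbb C^*/q^{\mathbb Z}$, which is unchanged by $q$-shifts. A fixed finite product of functions $(z)_\infty$ and $\theta(\beta'\eta_l/\eta_k)$ clears all denominators. $\square$

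We can now prove the three assertions of the proposition.

(a) Every base in (4.5) is a nonconstant monomial in $\lambda$ with nonnegative exponents. So for small $\epsilon$ the sum converges absolutely and locally uniformly off the zeros of the common denominator. After multiplication by that denominator, it converges locally uniformly everywhere, by the maximum principle.

(b) We use induction on $n$. The choice of $\kappa$ is exactly the hypothesis of Lemma 4.2(b) for $B'$. Hence the inner sum $F^\sharp(\pi)$ in (3.5) satisfies $L'_iF^\sharp=\ell_iF^\sharp$ for the data $(\kappa\eta;a/\kappa,\kappa b,c/\kappa,\kappa d)$. Moreover, (3.2) gives
$$F^\sharp(\eta,\pi+\mu)=\xi^\mu F^\sharp(q^\mu\eta,\pi).$$
For $\mu=\epsilon_1$, the factors $G$ and $\theta$ produce $q^{-1/2}\kappa^2bd\,t^{n-1}=\xi_1$. For $\mu=\epsilon_l$ with $l\geq2$, the powers of $t$ cancel and $\bar F$ produces $\xi_l$.

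The coefficients $C_i'$ are bounded on $\mathcal P$ for generic $\eta$. So the estimate of Lemma 4.5 extends to every row of $K_\kappa F^\sharp$. By Lemma 4.4, this function satisfies $L_iK_\kappa F^\sharp=\ell_iK_\kappa F^\sharp$ and the same translation rule. Its value at $\rho$ is $\Phi$, so it equals $F$.

(c) By Lemma 4.5 we may take limits term by term. The factor $m(Y,Y')$ tends to $0$ unless all signs agree. By (4.6), $K$ and $B$ also tend to $0$ if $\pi'_l-\pi_k\in\mathbb Z$ for some $l>k$. Hence only terms with $\pi'-\pi\in\mathbb Z^n$ survive. For these,
$$\lim K(\rho,\rho+\mu)=\prod_k\frac{(1/t)_{\mu_k}}{(q)_{\mu_k}}\Bigl(\frac{q^{1/2}t^{k-n}}{ac}\Bigr)^{\mu_k}.$$
The same formula holds for $B$ when $\mu_1=0$.

It also holds for $J_\kappa(\rho+\mu)$, with $(\kappa^2)_{\mu_k}$ in place of $(1/t)_{\mu_k}$. For $\kappa=\gamma^N$ this follows by multiplying $q$-binomial series. It then follows for all $\kappa$, since the limit of (3.3) is polynomial in $\kappa^2$.

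Summing by the $q$-binomial theorem, we obtain
$$\lim\Phi=\prod_{k\ge1}\frac{(q\zeta_1\zeta_k)_\infty}{(q^{1/2}\zeta_k/c^*)_\infty}\prod_{k\ge2}\frac{(\zeta_k/t\zeta_1)_\infty}{(\zeta_k/\zeta_1)_\infty}\;\bar\Gamma\,h_e.$$
In rank $n-1$ the parameter $c^*$ is replaced by $1/(q^{1/2}t\zeta_1)$. Induction now gives the stated $\Gamma$. $\square$

## 5. Arbitrary modules

Formula (2.1) defines a QKZ equation with values in any finite-dimensional $H$-module $M$. The next result includes the modules $V$ at the zeros of the determinant, and the spin representations with non-diagonal $K$-matrices of [SV].

**Corollary 5.1.** *Let $t,a,b,c,d\in\mathbb C^*$, and let $M$ be any finite-dimensional $H$-module. The solution space of the QKZ equation with values in $M$ has dimension $\dim M$ over $\mathcal Q$. Every solution is a finite $\mathcal Q$-linear combination of functions $A\,\partial_u^\beta\Psi_v(y;u)$, where $A:V\to M$ is linear and $(q^{u_k})$ is a joint eigenvalue of the $\mathsf Y_k$ on $M$.*

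*Proof.* Solutions that are dependent over the meromorphic functions are dependent over $\mathcal Q$, by the shortest relation argument. So the dimension is at most $\dim M$. Call $M$ *full* if equality holds.

Fix $u$ and a generic direction $u'$, and expand the matrix $(\Psi_v(y;u+zu'))_v$ in powers of $z$. By Theorem 3.2, its determinant has finite order at $z=0$. If the order is positive, the columns at $z=0$ satisfy a relation over $\mathcal Q$. Replace one column occurring in this relation by the corresponding combination divided by $z$. This lowers the order by one.

After finitely many steps we have a matrix of solutions that is invertible at $z=0$. Reduce it modulo $z^N$ and multiply its columns by $1,z,\dots,z^{N-1}$. This proves the corollary for the module induced from $\mathbb C[z]/(z^N)$, on which $\mathsf Y_k$ acts by $q^{u_k+zu'_k}$.

Let $\mathfrak m$ be the maximal ideal of $\mathbb C[\mathsf Y^{\pm1}]$ at $q^u$. A jet is determined by its restrictions to finitely many generic lines. So $\mathbb C[\mathsf Y^{\pm1}]/\mathfrak m^N$ embeds in a finite sum of the above modules $\mathbb C[z]/(z^N)$. Induction to $H$ is exact, and $M$ is a quotient of a finite sum of modules induced from rings $\mathbb C[\mathsf Y^{\pm1}]/\mathfrak m^N$. Thus $M$ is a subquotient of a module for which the corollary holds.

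Passing to solutions is left exact. By the dimension bound, submodules and quotients of a full module are therefore full, and every solution in a quotient lifts. This gives both assertions for $M$. $\square$

## 6. Final comment

The integrand of [M1] remains the building block of the construction. Under the substitution $\gamma x_j=1/x$, the function $\gamma^j\phi_j$ becomes Mimachi's $\varphi_{w_j}\Phi$ without the factor $x^\lambda\,dx/x$. The kernel $\mathcal K$ is a product of $n$ such functions with an interaction factor. In this sense (3.5) extends his basis to higher representations, a problem raised at the end of [M1].

The method depends on the continuous family $(a/\kappa,\kappa b,c/\kappa,\kappa d)$, along which the affine Hecke algebra stays fixed. This is why all five parameters are needed even to solve the reduced equation. The exceptional root systems have no such family, and we obtain no result for them.
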